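\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Topological entropy and the summability of $K$-homology\\ for Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal{A}}
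\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lp}{\mathcal{L}^p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{\mathrm{d}g}
\newcommand{\kx}{\mathsf{x}}
\newcommand{\ky}{\mathsf{y}}
\newcommand{\bott}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We show that topological entropy governs the summability of $K$-homology for the $C^*$-algebra of a smooth dynamical system. If the fundamental class of a closed manifold extends to a finitely summable Fredholm module over the smooth Cuntz-Pimsner algebra of an $N$-sheeted local diffeomorphism, then the entropy equals $\log N$. For a diffeomorphism it must vanish. In the other direction, for an arbitrary $C^\infty$-diffeomorphism we represent every $K$-homology class of the crossed product by a spectral triple whose eigenvalue growth is controlled by the entropy. Together these results identify the entropy, up to a factor bounded in terms of the dimension, with the best logarithmic decay rate for the singular values of a commutator. The constant $\pi/2$ in our lower bound is optimal.
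\end{abstract}

\parskip=5pt
\parindent=0pt

\section*{Introduction}

This paper concerns the size of the cycles needed to represent the $K$-homology of a dynamical $C^*$-algebra. Our conclusion is that, for smooth systems, this size is measured by topological entropy.

Let $g$ be an $N$-sheeted local diffeomorphism of a closed connected oriented manifold $M$ of dimension $d\geq1$. The Cuntz-Pimsner algebra $\O_E$ of $g$ is generated by $C(M)$ and an isometry $V$ implementing $g$. We write $\A$ for the $*$-algebra generated by $C^\infty(M)$ and $V$. When $N=1$, the isometry is a unitary $U$ and $\O_E=C(M)\rtimes\Z$. A Dirac operator on $M$ can contribute to $K^*(\O_E)$ in two ways. Its class may extend to $\O_E$, and it has an image under the boundary map $\partial$ of the Cuntz-Pimsner extension.

Goffeng, Mesland and Rennie \cite{GMR} found an unbounded representative of this extension. They used it to lift Dirac operators to spectral triples when $g$ is an equicontinuous diffeomorphism, allowing also a twist by a vector bundle; see \cite{BMR} for crossed products. Later work treats diffeomorphisms of the circle by logarithmic dampening \cite{GMR2}, and diffeomorphisms with polynomially growing derivatives by higher order spectral triples \cite{FGM}. For general diffeomorphisms, Connes and Moscovici obtain finite summability by replacing $M$ with its bundle of metrics \cite{CM}. Two questions remain on $M$ itself. Can these classes always be represented by finitely summable cycles? If not, what is the best summability available?

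For spectral triples there are Connes' obstructions, coming from traces and amenability \cite{Connes}. They do not apply to $C(M)\rtimes\Z$, and bounded Fredholm modules escape them in any case. Indeed, finitely summable Fredholm modules are plentiful for Cuntz-Krieger algebras \cite{GM}, boundaries of hyperbolic groups \cite{EN} and Ruelle algebras \cite{Ger}, all of which come from chaotic dynamics. Finding obstructions in the bounded picture is posed as a problem in \cite{GM}. The negative results known to us rest on unbounded dimension \cite{GM} or on higher rank rigidity \cite{Pus}. Our first theorem gives a dynamical obstruction.

We write $h(g)$ for the topological entropy. For a compact operator $T$ with singular values $\mu_k(T)$, put
$$\li(T):=\limsup_{k\to\infty}\,\mu_k(T)\log k .$$
This vanishes on each Schatten ideal $\Lp$. The \emph{degree} of a class in $K^d(C(M))$ or $K^d(\O_E)$ is its pairing with the Bott element of a disc in $M$. The spin$^c$ Dirac operator and the signature operator have non-zero degree.

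\begin{mainthm}
\label{thm:lower}
Let $g$ be of class $C^{1+\alpha}$, $0<\alpha\leq1$, and let $(H,F)$ be a Fredholm module over $\O_E$ of non-zero degree. If $(H,F)$ is finitely summable over $C^\infty(M)$, then
$$\li([F,V])\geq \frac{\pi}{2\sqrt N}\,\big(h(g)-\log N\big).$$
In particular, if $(H,F)$ is finitely summable over $\A$, then $h(g)=\log N$.
\end{mainthm}

Thus a group of diffeomorphisms containing one element of positive entropy admits no equivariant finitely summable representative of the fundamental class. This also excludes finitely summable spectral triples, whether ordinary, of higher order, or twisted and Lipschitz regular, because their bounded transforms are finitely summable \cite{CM2,FGM}.

Our second theorem produces spectral triples in all classes, with no condition on the dynamics.

\begin{mainthm}
\label{thm:upper}
There is a constant $C_d$, depending only on $d$, with the following property. Let $g$ be a $C^\infty$-diffeomorphism and $\gamma\geq0$. Every class in $K^*(C(M)\rtimes\Z)$ is represented by a spectral triple $(\A,H,\D)$ such that $\|[\D,U]\|\leq1$ and
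$$\Tr\big(e^{-t|\D|}\big)<\infty\quad\mbox{for all } t>C_d\,(h(g)+\gamma).$$
The commutators $[\D,f]$, $f\in C^\infty(M)$, are compact. If $\gamma>0$, they lie in a common Schatten ideal.
\end{mainthm}

For $\kx\in K^*(C(M)\rtimes\Z)$, let $\ent(\kx)$ be the infimum of $\li([F,U])$ over the Fredholm modules that represent $\kx$ and are finitely summable over $C^\infty(M)$. The two theorems combine as follows.

\begin{mainthm}
\label{thm:both}
For every $C^\infty$-diffeomorphism $g$ and every $\kx\in K^d(C(M)\rtimes\Z)$ of non-zero degree,
$$\frac{\pi}{2}\,h(g)\ \leq\ \ent(\kx)\ \leq\ C_d\,h(g).$$
For every orientation preserving Anosov diffeomorphism of $\T^2$ there is such a class with $\ent(\kx)=\frac\pi2h(g)$.
\end{mainthm}

We also obtain lower bounds for the boundary classes considered in \cite{GMR}. Let $h_*(g)$ be the larger of two numbers: the supremum of the entropies of the hyperbolic basic sets of $g$, and the logarithm of the spectral radius of $g^*$ on $H^*(M;\R)$. One has $h_*(g)\geq h(g)$ for Axiom A diffeomorphisms and, by Katok's horseshoe theorem \cite[Theorem S.5.9]{KH}, for all $C^{1+\alpha}$-diffeomorphisms of surfaces.

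\begin{mainthm}
\label{thm:boundary}
Let $g$ be an orientation preserving $C^1$-diffeomorphism and let $\ky\in K^d(C(M))$ have non-zero degree. If $(H,F)$ represents $\partial\ky$ and $\li([F,f])=0$ for all $f\in C^\infty(M)$, then $\li([F,U])\geq h_*(g)/20$.

If moreover $M$ is a surface and $g$ is $C^\infty$, then $\partial\ky$ is represented by a spectral triple over $\A$ with $\Tr(e^{-t|\D|})<\infty$ for all $t>0$ if and only if $h(g)=0$.
\end{mainthm}

We do not optimise $C_d$, and we do not decide whether zero entropy suffices for finite summability. Our obstructions concern the algebra $\A$. The preprint \cite{DGL} states that, for a finitely generated nilpotent group $\Gamma$ acting on a finite complex $X$, every class in $K^*(C(X)\rtimes\Gamma)$ has a finitely summable unbounded representative. By Theorem \ref{thm:lower}, already for $\Gamma=\Z$ this cannot hold in general over the algebra $\mathrm{Lip}(X)\rtimes_{\rm alg}\Gamma$ used there. Subsection \ref{sub:cat} contains a short independent check.

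Several ideas have earlier sources. Comparing the growth of indices with Schatten norms goes back to Douglas and Voiculescu \cite{DV}, and slowly varying bundles with large index underlie Gromov's $K$-area \cite{Gro2}. Voiculescu \cite{Voi} bounded Kolmogorov-Sinai entropy on both sides by an invariant built from the Macaev norm, and Whittaker \cite{Whi} recovered entropy from the summability of particular spectral triples on Smale spaces. Our lower bounds apply to all cycles in a class, in any representation. The upper bound uses Yomdin's theory \cite{Yom,Gro}, a variant of cylindrical algebraic decomposition, and lattice Fredholm modules of the kind used for topological insulators \cite{PS}.

The paper is arranged as follows. Section \ref{sec:est} proves the commutator estimate behind both lower bounds. In Section \ref{sec:lower} we build Bott elements on Bowen balls, prove Theorem \ref{thm:lower}, and show that its constant is attained. Section \ref{sec:upper} contains the construction of the spectral triples and the proofs of Theorems \ref{thm:upper} and \ref{thm:both}. Theorem \ref{thm:boundary} is proved in Section \ref{sec:boundary}.

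\section{Commutators along orbits}
\label{sec:est}

We fix a Riemannian metric on $M$ and put $\dist_n(x,y):=\max_{0\leq j<n}\dist(g^jx,g^jy)$. A continuous map from $M$ to a metric space is \emph{$(n,\delta,\eta)$-flat} if it varies by at most $\eta$ between points with $\dist_n(x,y)\leq\delta$. For a sequence $(a_n)$ we write $\rate(a_n):=\limsup_n n^{-1}\log^+ a_n$.

\subsection{Cuntz-Pimsner algebras of local diffeomorphisms}

As in \cite{GMR}, let $E={}_{\rm id}C(M)_{g^*}$, with inner product $(f_1|f_2)(x)=\sum_{g(y)=x}\overline{f_1(y)}f_2(y)$. The isometry $V\in\O_E$ is $N^{-1/2}$ times the generator associated with the constant function $1\in E$. It satisfies $Vf=(f\circ g)V$.

A \emph{$\delta$-frame} is a finite family of real smooth functions $\chi_j$ with $\sum_j\chi_j^2=1$, such that each $\supp\chi_j$ has diameter at most $\delta$ and $g$ is injective on it. This is a frame for $E$, with generators $S_j:=\sqrt N\chi_jV$. For a multi-index $\rho$ of length $n$ put $S_\rho=S_{\rho_1}\cdots S_{\rho_n}$ and $\chi_\rho=\prod_j\chi_{\rho_j}\circ g^{j-1}$. The Cuntz-Pimsner relations give
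\begin{equation}
\label{eq:frame}
S_\rho S_\rho^*=\chi_\rho^2,\qquad \sum_{|\rho|=n}S_\rho S_\rho^*=1,\qquad\sum_{|\rho|=n}S_\rho^*S_\rho=N^n .
\end{equation}
The support of $\chi_\rho$ has $\dist_n$-diameter at most $\delta$.

We represent classes in $K^d(M)$ by matrix valued functions, which are projections if $d$ is even and unitaries if $d$ is odd. Fix a Lipschitz function $b_0$ of this kind on $S^d$ whose reduced class generates $\widetilde K^d(S^d)$. The Bott element $\bott\in K^d(M)$ is the pull-back of this reduced class along a map of degree one. By Hopf's theorem, for every $\sigma:M\to S^d$,
\begin{equation}
\label{eq:hopf}
[b_0\circ\sigma]=(\deg\sigma)\,\bott+\mbox{a constant class independent of }\sigma.
\end{equation}

\begin{ex}
Let $g$ be an orientation preserving diffeomorphism. The class of the signature operator is $g$-invariant, so it extends to $C(M)\rtimes\Z$ by the Pimsner-Voiculescu sequence. Hence classes of non-zero degree exist for every such $g$.
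\end{ex}

\subsection{Fredholm modules and singular values}

\begin{conv}
In a Fredholm module $(H,F)$, the representation is unital, $H$ is infinite-dimensional, $F=F^*$, and $1-F^2$ is a finite rank projection. The standard reduction to this form preserves commutators in $\Lp$. The module is \emph{finitely summable} over an algebra if the commutators of $F$ with that algebra lie in one $\Lp$, $p<\infty$. In the lower bounds we replace $F$ by the self-adjoint unitary $F+(1-F^2)$ and keep the notation. This finite rank change need not respect the grading.
\end{conv}

\begin{lemma}
\label{lem:index}
Let $(H,F)$ represent $\kx$. If it is odd, let $b=u\in M_k(\O_E)$ be unitary. If it is even, let $b\in M_k(\O_E)$ be a projection and $u=2b-1$. Then $Fu\xi=-uF\xi$ for all $\xi$ in a subspace of dimension at least $|\langle[b],\kx\rangle|-Ck$, where $C$ depends only on the module.
\end{lemma}

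\begin{proof}
In the odd case put $P=(1+F)/2$. The identity holds on the kernel of $PuP$ in $PH^k$, and on the image under $u^*$ of the kernel of $Pu^*P$. In the even case, let $F_0$ be the operator before the finite rank change. The identity holds on the vectors of $bH^k$ that are annihilated by $bF_0b$ and orthogonal to $\ker F_0$.
\end{proof}

For a bounded operator $T$ on $H$ and $K>0$, define
$$\|T\|_{(K)}:=\sup\big\{\|T\xi\|_2:\ \xi:\ell^2\to H,\ \|\xi\|_2\leq1,\ \|\xi\|^2\leq 1/K\big\},$$
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. It is enough to take $\|\xi\|_2=1$. This norm is non-increasing in $K$, and for integer $K$ its square is the mean of $\mu_1(T)^2,\dots,\mu_K(T)^2$. We have $\|T^*\|_{(K)}=\|T\|_{(K)}=\|1_k\otimes T\|_{(kK)}$ and $\|ATB\|_{(K)}\leq\|A\|\|T\|_{(K)}\|B\|$. H\"older's inequality and the slow variation of the logarithm give
\begin{equation}
\label{eq:norms}
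\|T\|_{(K)}\leq K^{-1/p}\|T\|_p\quad(p\geq2),\qquad\limsup_{K\to\infty}\|T\|_{(K)}\log K=\li(T).
\end{equation}

For a spectral triple, put $\beta(\D):=\inf\{t>0:\Tr(e^{-t|\D|})<\infty\}$. If $n_\D(\lambda)$ counts the eigenvalues in $[-\lambda,\lambda]$, then $\beta(\D)=\limsup_\lambda\lambda^{-1}\log n_\D(\lambda)$.

\begin{lemma}
\label{lem:phase}
Let $(\A,H,\D)$ be a spectral triple with $\beta(\D)<\infty$, let $F=\sgn\D$ and $a\in\A$. Then $\li([F,a])\leq\beta(\D)\|[\D,a]\|$. If $[\D,a]\in\Lp$ with $p\geq1$, then $[F,a]\in\Lp$.
\end{lemma}

\begin{proof}
Let $P_\pm$ be the spectral projection of $\pm\D$ for $(\lambda,\infty)$, where $\lambda>0$. Up to an operator of rank at most $2n_\D(\lambda)$, we have $[F,a]=2(P_+aP_--P_-aP_+)$. Moreover
$$P_+aP_-=\int_0^\infty e^{-t\D}P_+[\D,a]P_-e^{t\D}\,\mathrm dt,$$
and similarly for the other corner. This proves the second claim. It also gives $\mu_k([F,a])\leq\|[\D,a]\|/\lambda$ for $k>2n_\D(\lambda)$, which proves the first.
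\end{proof}

\subsection{The basic estimate}

Let $\theta(t):=2\arcsin(\min\{t/2,1\})$ be the spherical distance between unit vectors at distance $t$. Given a Fredholm module over $\O_E$ and a $\delta$-frame, put
$$\Delta(K):=\sqrt N\Big(\|[F,V]\|_{(K)}+\sum_j\|[F,\chi_j]\|_{(K)}\Big).$$
A flat function may take exponentially many essentially different values. The next result shows that its commutator with $F$ still grows only linearly in $n$.

\begin{prop}
\label{prop:basic}
If $u:M\to U(k)$ is $(n,\delta,\eta)$-flat, then for all $K>0$,
$$\theta\big(\|[F,u]\|_{(kN^nK)}\big)\leq2\theta(\eta)+2n\,\theta(\Delta(K)).$$
\end{prop}

\begin{proof}
Let $\xi:\ell^2\to H^k$ satisfy $\|\xi\|_2=1$ and $\|\xi\|^2\leq(kN^nK)^{-1}$. We regard a finite family of operators into $H^k$ as a row operator. For $0\leq l\leq n$, the row $\zeta=(S_\rho^*\xi)_{|\rho|=l}$ has $\|\zeta\|_2=1$ by \eqref{eq:frame}, and
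$$\|\zeta\|^2=\Big\|\sum_{|\rho|=l}S_\rho^*\xi\xi^*S_\rho\Big\|\leq N^l\|\xi\|^2\leq(kK)^{-1}.$$
The row $(\chi_j\zeta)_j$ obeys the same two bounds. Since $[F,S_j^*]=\sqrt N([F,V^*]\chi_j+V^*[F,\chi_j])$, we obtain $\|([F,S_j^*]\zeta)_j\|_2\leq\Delta(K)$. So consecutive members of the sequence of unit vectors
$$\big(S_\sigma^*FS_\rho^*\xi\big)_{|\rho|=l,\ |\sigma|=n-l},\qquad l=0,\dots,n,$$
are at distance at most $\Delta(K)$. Hence $(S_\rho^*F\xi)_{|\rho|=n}$ and $(FS_\rho^*\xi)_{|\rho|=n}$ are at spherical distance at most $n\theta(\Delta(K))$. The same holds with $u\xi$ in place of $\xi$.

Let $c_\rho\in U(k)$ be a value of $u$ on $\supp\chi_\rho$, or $1$ if $\chi_\rho=0$. These matrices commute with $F$ and the $S_j$. For any $\zeta$ with $\|\zeta\|_2=1$,
$$\sum_{|\rho|=n}\|c_\rho S_\rho^*\zeta-S_\rho^*u\zeta\|_2^2=\sum_{|\rho|=n}\|\chi_\rho(c_\rho-u)\zeta\|_2^2\leq\eta^2 .$$
Now consider the unit vectors
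$$(S_\rho^*uF\xi)_\rho,\quad(c_\rho S_\rho^*F\xi)_\rho,\quad(Fc_\rho S_\rho^*\xi)_\rho,\quad(FS_\rho^*u\xi)_\rho,\quad(S_\rho^*Fu\xi)_\rho .$$
The first and third steps have spherical length at most $\theta(\eta)$. The second and fourth have spherical length at most $n\theta(\Delta(K))$. The two ends are at distance $\|[F,u]\xi\|_2$.
\end{proof}

\section{The entropy obstruction}
\label{sec:lower}

\subsection{A motivating example}
\label{sub:cat}

Let $g\in SL_2(\Z)$ be hyperbolic, acting on $\T^2$. Then $\O_E$ is the $C^*$-algebra of the amenable group $\Z^2\rtimes\Z$. Suppose that a module of non-zero degree is $p$-summable over the group ring. If $z$ is a non-trivial character of $\T^2$, the map $(z,z\circ g^n):\T^2\to\T^2$ has degree of order $e^{nh(g)}$. Pull back a fixed smooth Bott projection along it to get a projection $e_n$. Since $z\circ g^n=U^nzU^{-n}$, the Leibniz rule applied to the Fourier series gives $\|[F,e_n]\|_p=O(n)$. By Lemma \ref{lem:index} the index pairing with $e_n$ is $O(n^p)$. But this pairing grows exponentially, a contradiction. The same distortion is responsible for the failure of polynomial bounds in the cohomology of this group \cite{JOR}.

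In general, entropy is not visible in cohomology. We will instead place one Bott element in each of exponentially many Bowen balls.

\subsection{Bott elements on Bowen balls}

Let $g$ be of class $C^1$, and let $L\geq1$ bound $\|\dg\|$ and $\|(\dg)^{-1}\|$. Put $g_x=\exp_{g(x)}^{-1}\circ g\circ\exp_x$. For small $r$, let $\omega(r)$ be the supremum of $\|\dg_x(v)-\dg_x(0)\|$ over $x\in M$ and $|v|\leq r$. Then $\omega(r)\to0$, and $\omega(r)=O(r^\alpha)$ if $g$ is $C^{1+\alpha}$.

For $x\in M$ and a finite interval $J$ of non-negative integers, define an operator on sequences $v_j\in T_{g^jx}M$, $j\in J$, by
$$\mathcal L_Jv:=(v_j-\dg\,v_{j-1})_{j\in J,\ j>\min J}.$$
Sequences carry the maximum norm.

\begin{defn}
The point $x$ is \emph{$(n,\Lambda)$-regular} if $\mathcal L_{[0,n-1]}$ has a linear right inverse of norm at most $\Lambda$.
\end{defn}

Extending by zero and restricting, we then get such right inverses for all subintervals.

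\begin{lemma}
\label{lem:regular}
Let $\mu$ be an ergodic measure and $\eps>0$. Then $\mu$-almost every point is $(n,e^{\eps n})$-regular for all large $n$. The points of a compact hyperbolic set of a diffeomorphism are $(n,\Lambda)$-regular for all $n$, with a common $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $1=P_j^-+P_j^+$ is a $\dg$-invariant splitting along the orbit. A right inverse is given by
$$(Gw)_j=\sum_{0<i\leq j}\dg^{j-i}P_i^-w_i-\sum_{j<i<n}\dg^{j-i}P_i^+w_i,$$
with negative powers taken along the orbit. On a hyperbolic set we use the stable and unstable bundles, and both sums are geometric.

For $\mu$ we apply Oseledets' theorem on the natural extension, and let $P^-$ collect the non-positive exponents. The projections onto the Oseledets spaces at time $j$ have norm $e^{o(j)}$. On the space with exponent $\lambda$ we have $|\dg^j\xi|=e^{\lambda j+o(j)}|\xi|$, uniformly in $\xi$. So each operator in the two sums has norm at most $e^{o(n)}$, uniformly in $i,j<n$.
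\end{proof}

\begin{prop}
\label{prop:bott}
For each $\eta>0$ there are $c,C>0$ with the following property. Let $X$ be a set of $(n,\Lambda)$-regular points at mutual $\dist_n$-distance at least $2r$, where $r\leq c$ and $\Lambda\omega(r)\leq c$.
\begin{enumerate}
\item[a.] There is an $(n,cr,\eta)$-flat map $\sigma:M\to S^d$ of degree $|X|$.
\item[b.] Suppose also that $g$ is an orientation preserving diffeomorphism, and that the points of $X$ are $(2n,\Lambda)$-regular and fixed by $g^n$. Then there are $(2n,cr,\eta)$-flat maps $\sigma_0,\dots,\sigma_m:M\to S^d$ of degree $|X|$ with $m\leq Cn$, $|\sigma_{i+1}-\sigma_i|\leq\eta$ and $\sigma_m=\sigma_0\circ g^n$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $c\leq1/2$. Implied constants depend only on $M$ and $g$. Fix $x\in X$ and an interval $J$ for which $\mathcal L_J$ has a right inverse $G_J$ of norm at most $\Lambda$. Put
$$B_J=\{y:\dist(g^jy,g^jx)<r\mbox{ for }j\in J\},\qquad|\xi|_J=\max_{j\in J}|\dg^j\xi|\quad(\xi\in T_xM).$$
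For $y\in B_J$ let $v(y)=(\exp_{g^jx}^{-1}g^jy)_{j\in J}$. The operator $1-G_J\mathcal L_J$ projects onto $\ker\mathcal L_J$, so we can define $\phi_J:B_J\to T_xM$ by
$$\big(\dg^j\phi_J(y)\big)_{j\in J}=(1-G_J\mathcal L_J)\,v(y).$$
The mean value inequality gives $\|\mathcal L_J(v(y)-v(y'))\|\leq\omega(r)\|v(y)-v(y')\|$, and hence
\begin{equation}
\label{eq:chart}
\|G_J\mathcal L_J(v(y)-v(y'))\|\leq c\,\|v(y)-v(y')\|.
\end{equation}
So $|\phi_J(y)-\phi_J(y')|_J$ lies between $\frac12$ and $\frac32$ times $\|v(y)-v(y')\|$. In particular $x$ is the only zero of $\phi_J$. The derivative of $\phi_J$ at $x$ is the identity.

Call an orientation preserving linear map $Q:T_xM\to\R^d$ \emph{admissible} for $J$ if
$$4L\,|\xi|_J\leq|Q\xi|\leq4L^2\sqrt d\,|\xi|_J\quad\mbox{for all }\xi .$$
By John's ellipsoid theorem such maps exist, even with the upper constant $4L\sqrt d$. Fix a smooth map $s:\R^d\to S^d$ that equals a base point $*$ off the open unit ball and maps that ball diffeomorphically onto $S^d\setminus\{*\}$, preserving orientation. Put
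$$\sigma_{J,Q}=s(Q\phi_J/r)\ \mbox{ on }B_J,\qquad\sigma_{J,Q}=*\ \mbox{ elsewhere}.$$
Where $\sigma_{J,Q}\neq*$ we have $\|v(y)\|<r/(2L)$. It follows that $\sigma_{J,Q}$ is $O(1/r)$-Lipschitz for the metric $\max_{j\in J}\dist(g^jy,g^jy')$. It has degree one, since $x$ is the only preimage of $s(0)$. For $J=[0,n-1]$, the sets $B_J$ of different points of $X$ are disjoint. Gluing the corresponding maps proves a.

For b.\ we pass from $[0,n-1]$ to $[0,2n-1]$ and then to $[n,2n-1]$, adding or removing one endpoint at a time. Each interval contains a full period, so at each stage the sets $B_J$ of different points are disjoint. We may therefore treat one point $x$, using a number of steps independent of $x$. We use two moves.

First, let $Q,Q'$ be admissible for $J$, and write $Q'Q^{-1}=OP$ with $O\in SO(d)$ and $P>0$. Then $P^{\pm1}=O(1)$. The path $(1-t+tP^2)^{1/2}Q$, followed by a shortest path of rotations, joins $Q$ to $Q'$ through admissible maps. As $|Q\phi_J|=O(r)$, it joins $\sigma_{J,Q}$ to $\sigma_{J,Q'}$ in $O(1+1/\eta)$ steps of size at most $\eta$.

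Second, let $J\subset J'$ differ by one endpoint. Then $|\xi|_J\leq|\xi|_{J'}\leq L|\xi|_J$, so John's theorem for $J'$ gives a $Q$ admissible for both. Both $\sigma_{J,Q}$ and $\sigma_{J',Q}$ equal $*$ off $B_{J'}$. On $B_{J'}$, Equation \eqref{eq:chart} with $y'=x$ gives $|\phi_J-\phi_{J'}|_J\leq2cr$. So the two maps differ by $O(c)$, which is at most $\eta$ for small $c$.

Start with $Q_0$ admissible for $[0,n-1]$. On $[n,2n-1]$ use the translate of $G_{[0,n-1]}$, and finish with the admissible map $Q_0\circ\dg^n(x)$. The last map is then the first one composed with $g^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We may assume that $\li([F,V])<\infty$ and $h(g)>\log N$. Fix $h'$ with $\log N<h'<h(g)$, and $\eps,\eta>0$. By the variational principle there is an ergodic measure $\mu$ of entropy greater than $h'$. The Brin-Katok theorem \cite{BK} provides $r_0>0$ and a set of measure at least $3/4$ such that, for all large $n$, the $\dist_n$-balls of radius $r_0$ centred in this set have measure at most $e^{-h'n}$. By Lemma \ref{lem:regular}, for large $n$ its $(n,e^{\eps n})$-regular points have measure at least $1/2$. A maximal $r_0$-separated subset of these, for $\dist_n$, has at least $e^{h'n}/2$ elements.

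Apply Proposition \ref{prop:bott}.a with $r$ a small multiple of $e^{-\eps n/\alpha}$, and compose with $b_0$. By \eqref{eq:hopf} and Lemma \ref{lem:index}, there is a constant $c>0$ such that, with
$$\delta_n=c\,e^{-\eps n/\alpha},\qquad K_n=c\,e^{(h'-\log N)n},$$
we have for large $n$ an $(n,\delta_n,\eta)$-flat function $u_n:M\to U(k)$ satisfying $Fu_n=-u_nF$ on a subspace of dimension at least $kN^nK_n$. Here $k$ depends only on $d$. Thus $\|[F,u_n]\|_{(kN^nK_n)}=2$, and Proposition \ref{prop:basic} gives, for any $\delta_n$-frame,
\begin{equation}
\label{eq:pi}
\pi\leq2\theta(\eta)+2n\,\theta(\Delta(K_n)).
\end{equation}

By the closed graph theorem there are $p\geq2$, $q$ and $C$ with $\|[F,f]\|_p\leq C\|f\|_{C^q}$ on $C^\infty(M)$. Choose a $\delta_n$-frame with $O(\delta_n^{-d})$ elements, each of $C^q$-norm $O(\delta_n^{-q})$. By \eqref{eq:norms},
$$\sum_j\|[F,\chi_j]\|_{(K_n)}=O\big(\delta_n^{-d-q}K_n^{-1/p}\big),$$
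which decays exponentially if $\eps$ was chosen small enough. Therefore
$$\limsup_n\,n\Delta(K_n)\leq\frac{\sqrt N\,\li([F,V])}{h'-\log N}.$$
Insert this in \eqref{eq:pi}, using $\theta(t)/t\to1$ as $t\to0$. Then let $\eta\to0$ and $h'\to h(g)$ to get the inequality. The last assertion follows because an $N$-sheeted covering always has $h(g)\geq\log N$. \qed

\subsection{Anosov diffeomorphisms of the torus}

\begin{prop}
\label{prop:sharp}
If $g$ is an orientation preserving Anosov diffeomorphism of $\T^2$, there is a class $\kx$ of degree $\pm1$ with $\ent(\kx)\leq\frac\pi2h(g)$.
\end{prop}

\begin{proof}
Write $h=h(g)$, and suppose first that $g$ is linear with eigenvalues $e^{\pm h}$. On $L^2(\T^2)=\ell^2(\Z^2)$, characters act by translations and $U$ acts through the transposed matrix. Let $\xi=(\xi_1,\xi_2)$ be eigencoordinates for that matrix, and put $l_i=\log^+|\xi_i|$. For $0<\gamma<1/2$, let $\varphi$ equal $0$ on $[0,\gamma]$ and $\pi/2$ on $[1-\gamma,1]$, and be linear in between. Where $l_1+l_2>0$, define
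$$v(\xi)=\sgn(\xi_1)\cos\varphi\Big(\frac{l_2}{l_1+l_2}\Big)+i\sgn(\xi_2)\sin\varphi\Big(\frac{l_2}{l_1+l_2}\Big),$$
and put $v=1$ elsewhere. Let $F=\left(\begin{smallmatrix}0&\bar v\\ v&0\end{smallmatrix}\right)$ on $\ell^2(\Z^2)\otimes\C^2$.

For large $\xi$, the function $v$ is continuous, and locally constant unless both $|\xi_i|\geq|\xi_1\xi_2|^\gamma>1$. So $|\nabla v|=O(|\xi|^{-\gamma})$, and the module is finitely summable over $C^\infty(\T^2)$. The value $v(\xi)$ lies in the same closed quadrant as $\xi_1+i\xi_2$. Linear homotopies therefore show that the module restricts to a Dirac class on $\T^2$, and that its class is independent of $\gamma$.

The matrix changes $\log|\xi_1|$ and $\log|\xi_2|$ by $h$ in opposite directions. For large $\xi$ it changes $v$ only where $|\xi_1|,|\xi_2|\geq1$, and there by at most
$$\frac{\pi h}{2(1-2\gamma)\log|\xi_1\xi_2|}.$$
This region contains $O(te^t)$ lattice points with $|\xi_1\xi_2|\leq e^t$. Hence $\li([F,U])\leq\frac\pi2h/(1-2\gamma)$, and we let $\gamma\to0$. If the eigenvalues are negative, we multiply $U$ by the grading operator and use $v(-\xi)=-v(\xi)$ for large $\xi$.

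A general $g$ is conjugate to a linear one by a bi-H\"older homeomorphism \cite[Theorems 18.6.1 and 19.1.2]{KH}. It remains to note that the module above is finitely summable over the H\"older functions of any fixed exponent $\alpha$. Indeed, mollifying $f$ at scale $\delta$ gives $\mu_k([F,f])=O(\delta^\alpha+\delta^{-q}k^{-1/p})$ for some $p$ and $q$, and we take $\delta$ to be a small negative power of $k$.
\end{proof}

\section{An unbounded representative of every class}
\label{sec:upper}

In this section $g$ is a $C^\infty$-diffeomorphism, $h=h(g)$, $\gamma\geq0$ and $\eps_n:=(n+1)^{-2}e^{-\gamma n}$.

Let $Y$ be the quotient of $M\times\R$ by $(x,t)\mapsto(gx,t-1)$. The flow $\Phi_s[x,t]=[x,t+s]$ on $Y$ has entropy $h$. Let $\mathcal E$ be the Hilbert $C(Y)$-module completion of $C_c(M\times\R)$, with inner product given by summation over the fibres of $M\times\R\to Y$. The crossed product acts by
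$$(f\xi)(x,t)=f(x)\xi(x,t),\qquad(U\xi)(x,t)=\xi(gx,t-1).$$
Multiplication by $t$ makes $\mathcal E$ an odd unbounded Kasparov module. Up to Morita equivalence, its class is the descent of the dual Dirac element of $\Z$, so it is invertible in $KK$-theory \cite{Kas}. Every class in $K^*(C(M)\rtimes\Z)$ is therefore the product of $(\mathcal E,t)$ with a class $\ky\in K^*(C(Y))$.

We will represent $\ky$ on a lattice, in such a way that neighbouring sites at energy $n$ lie over points whose orbits stay close for time $n$. The main task is to do this with only $e^{O(h+\gamma)n+o(n)}$ sites.

Choose $m\in\{2d+2,2d+3\}$ with the parity of $\ky$, and embed $Y$ in $\R^m\subset S^m=\R^m\cup\{\infty\}$. Let $\pi_Y$ be the retraction of a tubular neighbourhood onto $Y$. Let $\kappa$ be a smooth function with compact support in this neighbourhood, equal to $1$ on a smaller open tubular neighbourhood $\nu$. Define increasing metrics on $S^m$ by
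$$\varrho_n(w,w'):=\dist_{S^m}(w,w')+\max_{|s|\leq n+2}\big|\kappa(w)\Phi_s\pi_Y(w)-\kappa(w')\Phi_s\pi_Y(w')\big|.$$

\subsection{A polynomial that separates orbits}

We use the Yomdin-Gromov lemma \cite{Yom}, \cite[Section 3]{Gro} in the following form. Suppose that the derivatives of orders $1,\dots,r$ of $f:[0,1]^q\to\R^q$ are bounded by $L\geq1$. Then the preimage of the unit ball is covered by the images of at most $C(q,r)L^{q/r}$ self-maps $\vartheta$ of the cube, such that the derivatives of orders $1,\dots,r$ of $\vartheta$ and $f\circ\vartheta$ are bounded by $1$. The next lemma is a standard consequence.

\begin{lemma}
\label{lem:yomdin}
For each $\gamma'>0$ there is a $C$ such that, for all $n$ and $0<\delta\leq1$, the space $Y$ is covered by at most $C\delta^{-d-1}e^{(h+\gamma')n}$ sets on which all $\Phi_s$, $0\leq s\leq n$, vary by less than $\delta$.
\end{lemma}

\begin{proof}
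Put $q=d+1$ and $\psi=\Phi_l$. There is a $\lambda>0$, independent of $l\geq1$, with $\|\mathrm d\psi\|\leq e^{\lambda l}$. Express $\psi$ along an orbit in exponential charts rescaled by a factor $\epsilon$. If $\epsilon=\epsilon(l,r)$ is small, its derivatives of orders $1,\dots,r$ are at most $2e^{\lambda l}$ on the ball of radius $1+\sqrt q$. Apply the Yomdin-Gromov lemma $k$ times, discarding the pieces that miss the unit ball. This covers a Bowen ball for $\psi$ of radius $\epsilon$ and length $k$ by $O\big((C'(q,r)e^{\lambda lq/r})^k\big)$ images of the cube, in whose parameters $\psi^0,\dots,\psi^k$ are $1$-Lipschitz. Choose $r$, and then $l$, so that this number is $O(e^{\gamma'lk/2})$. The space $Y$ is covered by $O(e^{(h+\gamma'/2)lk})$ such Bowen balls. Finally take $k=\lceil n/l\rceil$ and subdivide each cube into $O(\delta^{-q})$ pieces.
\end{proof}

\begin{lemma}
\label{lem:poly}
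There are non-zero real polynomials $Q_n$ on $\R^m$ with $\rate(\deg Q_n)\leq h+2m\gamma$, such that the connected components of $\{Q_n\neq0\}$ have $\varrho_n$-diameter $O(\eps_n)$.
\end{lemma}

\begin{proof}
It suffices to find, for each $\gamma'>\gamma$ and all large $n$, polynomials whose components have diameter at most $\eps_n$ and whose degrees have rate at most $h+2m\gamma'$. We then choose $Q_n$ of least degree.

Put $\delta=e^{-\gamma'n}$, $\psi=\Phi_l\circ\pi_Y$ and $k=\lceil(n+2)/l\rceil$. Near $\supp\kappa$ we have $\|\mathrm d\psi\|\leq e^{\lambda l}$, with $\lambda>0$ independent of $l\geq1$. Fix an integer $q>\lambda/\gamma'$, and then $l$ with $q^{1/l}\leq e^{\gamma'}$. By Lemma \ref{lem:yomdin}, $\supp\kappa$ is covered by $O(\delta^{-m-d-1}e^{(h+\gamma')n})$ subsets $B$ on which $\psi^0,\dots,\psi^k$ vary by less than $\delta$.

For such a $B$ pick $w_0\in B$ and put $w_j=\psi^jw_0$. Let $p_0$ be the identity, and let $p_{j+1}$ be $p_j$ followed by the Taylor polynomial of $\psi$ of degree $q$ at $w_j$. Then $\deg p_j\leq q^j$. Put
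$$\Omega=\{w:|p_j(w)-w_j|<2\delta\mbox{ for }0\leq j\leq k\}.$$
For $w\in B\cup\Omega$ let $e_j=|p_j(w)-\psi^jw|$. As long as $e_j\leq\delta$, both points lie within $3\delta$ of $w_j$, and so $e_{j+1}\leq e^{\lambda l}e_j+O(\delta^{q+1})$. By induction and the choice of $q$, for large $n$ we get $e_j=O(ke^{\lambda n}\delta^{q+1})\leq\delta$ for all $j\leq k$. Hence $B\subset\Omega$, and each $\psi^j$ varies by at most $6\delta$ on $\Omega$.

The boundary of $\Omega$ lies in the zero set of $\prod_{j\leq k}(|p_j-w_j|^2-4\delta^2)$. This polynomial has degree at most $2(k+1)q^k$ and is non-zero at $w_0$. Take the product over all $B$. A connected set that avoids its zeros either misses $\supp\kappa$ or lies in some $\Omega$. In both cases $\kappa\,\Phi_s\pi_Y$ varies on it by $O(\delta)$ for $0\leq s\leq n+2$.

Multiply by the corresponding polynomial for the reversed flow. Multiply also by $O(1/\delta)$ polynomials of degree at most two, whose zero sets are $\delta$-spaced level sets of the coordinates of the round sphere $S^m$. The components now have $\varrho_n$-diameter $O(\delta)$, which is at most $\eps_n$ for large $n$. The degrees have rate at most $h+(m+d+3)\gamma'\leq h+2m\gamma'$.
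\end{proof}

\subsection{Reparametrising the sphere}

The components in Lemma \ref{lem:poly} can be extremely thin. We widen them by a family of maps of degree one.

\begin{lemma}
\label{lem:reparam}
Let $m\geq0$, let $\varrho_n$ be any continuous pseudometrics on $S^m$, and let $Q_n$ be non-zero polynomials on $\R^m$ with $\rate(\deg Q_n)\leq a$. Suppose that the components of $\{Q_n\neq0\}$ have $\varrho_n$-diameter at most $\eta_n$. Then there are numbers $K_n\geq1$ with $\rate(K_n)\leq4^ma$, and a continuous map $\Psi:[0,\infty)\times[-1,1]^m\to S^m$, such that
\begin{enumerate}
\item[a.] each $\Psi_s$ sends the boundary of the cube to $\infty$ and has degree one;
\item[b.] $\varrho_n(\Psi_s(z),\Psi_{\tilde s}(\tilde z))\leq4m\eta_n$ whenever $s,\tilde s\in[n,n+1]$ and $|s-\tilde s|,|z-\tilde z|\leq1/K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ take the constant map to the point $\R^0$. Let $m\geq1$ and write $w=(w',w_m)$. We may assume that the $Q_n$ are non-constant. After a generic rotation and multiplication by scalars, each $Q_n$ is monic in $w_m$, of degree equal to its total degree. Put $Q_{-1}=1$.

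\emph{The last coordinate.} Let $D_n=\deg(Q_{n-1}Q_n)$. Let $\xi_{n,1}(w')\leq\dots\leq\xi_{n,D_n}(w')$ be the real parts of the complex roots of $(Q_{n-1}Q_n)(w',\cdot)$. They are continuous in $w'$. Put $\xi_{n,j}=-\infty$ for $j\leq0$ and $\xi_{n,j}=+\infty$ for $j>D_n$. Define $\lambda_n(w',\cdot):\R\to[-\infty,\infty]$ to equal $\xi_{n,j}(w')$ at $j/(D_n+1)$, with $\arctan\lambda_n$ linear in between. For $s=n+u$ with $u\in[0,1]$, put
$$\mu_s(w',z_m):=\min\{\lambda_n(w',z_m+u),\ \lambda_{n+1}(w',z_m+1-u)\}.$$
This equals $\lambda_n$ for $u=0$ and $\lambda_{n+1}$ for $u=1$. So $\mu$ is continuous in all variables. It runs monotonically from $-\infty$ to $+\infty$ as $z_m$ runs over $[-1,1]$.

\emph{The other coordinates.} Let $\Xi_n$ be the finite set of functions $\min\{\xi_{n,i},\xi_{n+1,j}\}$. We read $(w',w_m)$ as $\infty\in S^m$ if either entry is infinite. Then
$$\varrho_n'(w',\tilde w'):=\max_{\xi\in\Xi_n}\varrho_n\big((w',\xi(w')),(\tilde w',\xi(\tilde w'))\big)$$
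is a continuous pseudometric on $S^{m-1}$. Let $\zeta_1,\dots,\zeta_D$ be the roots of $(Q_{n-1}Q_nQ_{n+1})(w',\cdot)$, and put
$$P_n(w',w_m)=\prod_{i,j}\big(w_m-\tfrac12(\zeta_i+\zeta_j)\big).$$
By the theorem on symmetric functions, $P_n$ is a real polynomial of total degree $D^2$, monic in $w_m$. It vanishes on $\{Q_n=0\}$ and on the graph of each finite $\xi\in\Xi_n$. Let $Q_n'(w')$ be the discriminant in $w_m$ of the square-free part of $P_n$. This is a non-zero polynomial of degree at most $D^4$, so $\rate(\deg Q_n')\leq4a$.

Over a component of $\{Q_n'\neq0\}$, the real zeros of $P_n$ form finitely many disjoint continuous graphs. By connectedness, each finite $\xi\in\Xi_n$ follows one of them. The open band immediately above that graph is connected, avoids $\{Q_n=0\}$, and has the graph in its closure. Hence the component has $\varrho_n'$-diameter at most $\eta_n$. The induction hypothesis now gives $\Psi'$ and $K_n'$, and we define
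$$\Psi_s(z',z_m):=\big(\Psi'_s(z'),\ \mu_s(\Psi'_s(z'),z_m)\big).$$
This map is continuous and sends the boundary to $\infty$. A linear homotopy of $\arctan\mu_s$ to $\frac\pi2z_m$ deforms it to the suspension of $\Psi_s'$, which proves a.

\emph{The estimate.} Put $K_n=\max\{K_n',4(D_n+1),4(D_{n+1}+1)\}$, and let $(s,z)$ and $(\tilde s,\tilde z)$ be as in b. Choose the grid points $i/(D_n+1)$ and $j/(D_{n+1}+1)$ nearest to $z_m+u$ and $z_m+1-u$. They are also within one mesh of $\tilde z_m+\tilde u$ and $\tilde z_m+1-\tilde u$. In the formula for $\mu$, replace first $\lambda_n$ by $\xi_{n,i}$ and then $\lambda_{n+1}$ by $\xi_{n+1,j}$. Both lists of functions contain all real roots of $Q_n(w',\cdot)$. So each replacement either fixes the point or moves it along a segment whose interior avoids $\{Q_n=0\}$. This costs at most $2\eta_n$ for each of our two points. The resulting points lie on the graph of one $\xi\in\Xi_n$, above $\Psi'_s(z')$ and $\Psi'_{\tilde s}(\tilde z')$. Their distance is at most $4(m-1)\eta_n$, which proves b.
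\end{proof}

We apply Lemma \ref{lem:reparam} to the polynomials of Lemma \ref{lem:poly}. Extend $\Psi_s$ by $\infty$ outside the cube and, by stereographic projection, regard it as a map on the unit sphere $\Sigma\subset\R^{m+1}$. We may assume that $K_n$ is increasing and $K_n\geq1/\eps_n$. Put $r_n=K_0+\dots+K_{n+1}$. Let $R(z)$ be the piecewise linear function of $|z|$ that vanishes for $|z|\leq r_0$ and equals $n$ at $|z|=r_n$. Define
$$\Theta:\R^{m+1}\setminus\{0\}\to S^m,\qquad\Theta(z):=\Psi_{R(z)}(z/|z|).$$
Then
\begin{equation}
\label{eq:count}
\rate\big(\#\{z\in\Z^{m+1}:R(z)\leq n\}\big)\leq(m+1)4^m(h+2m\gamma).
\end{equation}
On the shell $r_n\leq|z|\leq r_{n+1}$, both $R$ and $z/|z|$ have derivative at most $1/K_n$. Subdividing a segment into a bounded number of pieces, we find that for $|z-z'|$ bounded and $n=\lfloor R(z)\rfloor$ large,
\begin{equation}
\label{eq:slow}
|R(z)-R(z')|+\varrho_{n-1}(\Theta(z),\Theta(z'))=O(\eps_n).
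\end{equation}

\subsection{A lattice cycle for the mapping torus}

A self-adjoint operator that is invertible, and commutes with a representation, modulo compact operators defines a $K$-homology class through its phase. We use this without further comment.

Represent the Bott element of a disc in $\T^{m+1}$ by a function with values in self-adjoint unitary matrices, odd for a grading when $m$ is even. Approximating by a trigonometric polynomial, we get a self-adjoint, translation invariant operator $W$ of finite range on vector valued $\ell^2(\Z^{m+1})$, with $\frac12\leq W^2\leq1$. It depends only on $m$.

Let $C(\Sigma)$ act through $z/|z|$, with an arbitrary value at the origin. Then $W$ represents the Dirac class of $\Sigma$, up to a sign which we absorb in the orientation (cf.\ \cite{PS}). Indeed, its index is zero. After Fourier transform, its pairing with the Bott element of $\Sigma$ is the index of a pseudodifferential operator on $\T^{m+1}$ whose symbol class is a product of Bott elements. That index is $\pm1$ by the Atiyah-Singer theorem.

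Now let $C(S^m)$ act through $z\mapsto\Psi_{uR(z)}(z/|z|)$, for $u\in[0,1]$. The variation of these maps between neighbouring sites tends to zero at infinity, uniformly in $u$. Where $uR(z)$ is bounded this is uniform continuity, and where $uR(z)$ is large it is Lemma \ref{lem:reparam}.b. So we have a homotopy of cycles. Since $\Psi_0$ has degree one, $W$ represents the Dirac class $[S^m]$ when $C(S^m)$ acts through $\Theta$.

By Poincar\'e duality, $\ky=(\pi_Y)_*(\zeta\cap[S^m])$ for a compactly supported class $\zeta\in K^0(\nu)$. The product of $(\mathcal E,t)$ with the class of a point is $(\ell^2(\Z),t)$, which has all the properties required in Theorem \ref{thm:upper}, as does its negative. So for even $m$ we may assume that $\ky$ has index zero. For either parity, $\zeta$ then maps to zero in $K^0(S^m)$. It is therefore represented by a continuous function $T$ from $S^m$ to the odd self-adjoint contractions on a graded space $\C^k\oplus\C^k$, with $T^2=1$ off a compact subset of $\nu$.

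Put $Z=\{z\in\Z^{m+1}\setminus\{0\}:\Theta(z)\in\nu\}$ and $y(z)=\pi_Y\Theta(z)$. Let $H_0$ be $\ell^2(Z)$ with values in the tensor product of the two coefficient spaces, and let $C(Y)$ act through $y$. Evaluate $T$ and $b=(1-T^2)^{1/4}$ at $\Theta(z)$, and multiply $W$ by the grading of $\C^k\oplus\C^k$. The usual formula for the cap product shows that $\ky$ is represented on $H_0$ by
$$G:=T+bWb .$$
Modulo compact operators, $G^2=T^2+(1-T^2)W^2\geq\frac12$. The matrix $(G_{zz'})$ has finite range, and the sums of the norms in its rows are bounded by a constant $B_m$ depending only on $m$. Removing finitely many sites from $Z$ does not change the class, and we do so to make $R(z)$ as large as needed in \eqref{eq:slow}.

\subsection{The product operator}

The space $H:=\mathcal E\otimes_{C(Y)}H_0$ consists of vector valued $\ell^2$-functions on
$$X:=\{p=(z,x,t)\in Z\times M\times\R:\ [x,t]=y(z)\}.$$
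Write $\eps(z)=\eps_{\lfloor R(z)\rfloor}$. Suppose that $G_{zz'}\neq0$. By \eqref{eq:slow}, for each $p=(z,x,t)$ there is a unique $p'=(z',x',t')\in X$ with $|t-t'|<1/4$. We call $p$ and $p'$ \emph{neighbours}. They satisfy
\begin{equation}
\label{eq:nbr}
|t-t'|+|R(z)-R(z')|=O(\eps(z)),\qquad\dist(x,x')=O(\eps(z))\ \mbox{ if }|t|\leq R(z).
\end{equation}
For the second estimate, note that $\Phi_{-t}y(z)=[x,0]$ and $\Phi_{-t}y(z')=[x',t'-t]$, and apply \eqref{eq:slow}.

Define $\tilde G$ on $H$ by $\tilde G_{pp'}=G_{zz'}$ for neighbours and zero otherwise. It is self-adjoint, has norm at most $B_m$, and commutes with $U$. If $m$ is even, let $\Gamma$ be the grading operator of $H_0$; the product will be ungraded. If $m$ is odd, tensor with $\C^2$, replace $G$ by $G\otimes\sigma_1$, put $\Gamma=\sigma_2$ and grade by $\sigma_3$, where the $\sigma_i$ are the Pauli matrices. In both cases $\Gamma$ anticommutes with $\tilde G$. On finitely supported functions put
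$$\D:=t\,\Gamma+\tfrac12(a\tilde G+\tilde Ga),\qquad a:=\max\{R-|t|,0\},\qquad\Lambda:=a+|t|=\max\{R,|t|\}.$$
The cut-off $a$ switches off the coupling between two sites before their orbits separate. Each point has a bounded number of neighbours, so the operators below can be estimated by their matrix entries.

\begin{lemma}
\label{lem:triple}
The closure of $\D$ is self-adjoint with domain $\Dom\Lambda$ and compact resolvent, and
$$\beta(\D)\leq3(m+1)4^m(h+2m\gamma),\qquad\|[\D,U]\|\leq1+B_m .$$
For $f\in C^\infty(M)$, the operator $[\D,f]\,\Lambda e^{\gamma\Lambda}$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:nbr} the entries of $[\D,\Lambda]$ are $O(R\eps)$, hence bounded. If $\varphi$ is a compactly supported Lipschitz function with $\varphi(0)=1$, the finite rank operators $\varphi(\Lambda/j)$ tend strongly to $1$ and $\|[\D,\varphi(\Lambda/j)]\|\to0$. So $\D$ is essentially self-adjoint.

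The transform $\hat\xi(z,\vartheta)=(2\pi)^{-1/2}\sum_{p=(z,x,t)}e^{i\vartheta t}\xi(p)$ is a unitary from $H$ onto $L^2([0,2\pi],H_0)$. It carries $\tilde G$ to the family of matrices $e^{i\vartheta(t-t')}G_{zz'}$, where $t-t'$ depends only on $(z,z')$ and tends to zero at infinity. Since $G^2\geq\frac12$ modulo compact operators, $\|\tilde G\xi\|\geq\frac12\|\xi\|$ for all $\xi$ vanishing over a certain finite subset of $Z$. Over that subset $a$ is bounded. So $\|\tilde Ga\xi\|\geq\frac12\|a\xi\|-C\|\xi\|$ for all finitely supported $\xi$.

By \eqref{eq:nbr}, the operators $\D-t\Gamma-\tilde Ga$ and $t\Gamma\tilde Ga+a\tilde G\Gamma t=\Gamma(t\tilde Ga-a\tilde Gt)$ are bounded. Therefore
$$\|\D\xi\|\geq\big(\|t\xi\|^2+\|\tilde Ga\xi\|^2\big)^{1/2}-C'\|\xi\|\geq\tfrac13\|\Lambda\xi\|-C''\|\xi\| .$$
As $\D$ is also bounded relative to $\Lambda$, the domains agree. The min-max principle gives $n_\D(\lambda)\leq n_\Lambda(3\lambda+3C'')$. Over each site there are at most $2\lambda+1$ points with $|t|\leq\lambda$, so the bound on $\beta(\D)$ follows from \eqref{eq:count}.

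Both $U$ and $C^\infty(M)$ preserve $\Dom\Lambda$. We have $[t,U]=U$, $\|[a,U]\|\leq1$ and $[\tilde G,U]=0$, which bounds $[\D,U]$. The entries of $[\D,f]$ are
$$\tfrac12\big(a(p)+a(p')\big)\,G_{zz'}\,\big(f(x')-f(x)\big).$$
They vanish unless $|t|<R(z)$ or $|t'|<R(z')$. In that case $\Lambda=R+O(1)$ at both points, and by \eqref{eq:nbr} the entries are $O(R\eps)=O(\Lambda^{-1}e^{-\gamma\Lambda})$.
\end{proof}

\begin{lemma}
\label{lem:class}
The spectral triple $(\A,H,\D)$ represents the product of $(\mathcal E,t)$ and $\ky$.
\end{lemma}

\begin{proof}
Put $\D_0=\frac12(RG+GR)$ on $H_0$. As in Lemma \ref{lem:triple}, it is self-adjoint on $\Dom R$, has compact resolvent, and has bounded commutators with $C^\infty(Y)$. Since $[R,G]$ is bounded, so are $[\D_0,G]$ and $G\D_0+\D_0G-2GRG$. The first fact shows that $G$ commutes with the bounded transform of $\D_0$ in the Calkin algebra. Multiplying the second on both sides by $(1+\D_0^2)^{-1/4}$ shows that their product is positive there. So they have the same phase modulo compact operators, and $\D_0$ represents $\ky$.

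We check the three conditions of Kucerovsky's criterion \cite[Theorem 13]{Kuc}. For $\xi\in C_c^\infty(M\times\R)$, let $T_\xi:H_0\to H$ be the creation operator. Apart from the bounded term $t\Gamma T_\xi$, the entries of $\D T_\xi-T_\xi\D_0$ are
$$\tfrac12G_{zz'}\Big(\big(a(p)+a(p')\big)\xi(x',t')-\big(R(z)+R(z')\big)\xi(x,t)\Big).$$
They are bounded by \eqref{eq:nbr}, because $|a-R|\leq|t|$ and $t$ is bounded on $\supp\xi$. This is the connection condition. The domain condition is $\Dom\D=\Dom\Lambda\subset\Dom t$. Finally, the anticommutator of $\D$ and $t\Gamma$ is
$$2t^2+\tfrac12\Gamma\,[t,a\tilde G+\tilde Ga],$$
and the second term has entries $O(R\eps)$. So the anticommutator is bounded below, which is the positivity condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Divide $\D$ by $1+B_m$ and apply Lemmas \ref{lem:triple} and \ref{lem:class}, recalling that $m\leq2d+3$. The operator $\Lambda^{-1}e^{-\gamma\Lambda}$ is compact, and by \eqref{eq:count} it lies in a Schatten ideal when $\gamma>0$.
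\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:both}]
The lower bound is Theorem \ref{thm:lower} with $N=1$. Theorem \ref{thm:upper} and Lemma \ref{lem:phase} give $\ent(\kx)\leq C_d(h(g)+\gamma)$ for all $\gamma>0$. The case of equality follows from Proposition \ref{prop:sharp}.
\end{proof}

\section{The boundary of the fundamental class}
\label{sec:boundary}

Let $g$, $\ky$ and $(H,F)$ be as in Theorem \ref{thm:boundary}. The class $\partial\ky$ vanishes on $C(M)$, so we must test it against $K$-theory classes that involve $U$. We obtain these by spreading a homotopy along a cyclic shift, as in Berg's technique \cite{Berg}. Throughout, $\eta=1/100$.

\subsection{Invertible elements from chains}

\begin{defn}
An \emph{$(n,\delta)$-chain} of degree $D$ is a sequence of $(2n,\delta,\eta)$-flat functions $e_0,\dots,e_m:M\to M_k(\C)$, with $m\geq1$, which are projections for even $d$ and unitaries for odd $d$, such that
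\begin{enumerate}
\item[a.] $\|e_{i+1}-e_i\|\leq\eta$, and $e_m=e_0\circ g^l$ for some $1\leq l\leq n$;
\item[b.] $[e_0]$ equals $D\bott$ plus a constant class in $K^d(M)\otimes\mathbb Q$.
\end{enumerate}
Its \emph{size} is $mk$.
\end{defn}

\begin{prop}
\label{prop:chain}
There is a constant $C$, depending only on $(H,F)$ and $\ky$, with the following property. If $K\geq1$ and there is an $(n,\delta)$-chain with $|D|\geq CmkK$, then $n\Delta(K)\geq1/20$ for every $\delta$-frame.
\end{prop}

\begin{proof}
Suppose first that $d$ is even. Put $e=\diag(e_0,\dots,e_{m-1})$ and $e'=\diag(e_1,\dots,e_m)$. Define a unitary $S$ and an element $w$ of $M_{mk}(\O_E)$ by
$$S(\xi_0,\dots,\xi_{m-1})=(\xi_1,\dots,\xi_{m-1},U^l\xi_0),\qquad w=Se+1-e .$$
Replacing $U$ by the shift on the Fock module, we get lifts $\hat S$ and $\hat w$ to the Toeplitz algebra. The operator $\hat S$ is an isometry with $\hat Se=e'\hat S$. The projection $q=1-\hat S\hat S^*$ selects the first $l$ Fock levels in the last block. Direct multiplication gives
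$$\|\hat w^*\hat w-1\|\leq\eta,\qquad\|\hat w\hat w^*-(1-e'q)\|\leq\eta .$$
So $w$ is invertible, with $\|w^{-1}\|^2\leq(1-\eta)^{-1}$, and its boundary is $\pm[e'q]=\pm\sum_{j<l}[e_m\circ g^{-j}]$. Since $g$ preserves orientation, it fixes $\bott$. Hence
\begin{equation}
\label{eq:pairing}
\langle[w],\partial\ky\rangle=\pm l\big(D\deg\ky+O(k)\big).
\end{equation}
Next, $[F,w]=[F,S]e+(S-1)[F,e]$. We apply Proposition \ref{prop:basic} to the $(2n,\delta,2\eta)$-flat unitary $2e-1$ and use $\theta(t)\leq\frac\pi2t$ to get
\begin{equation}
\label{eq:w}
\|[F,w]\|_{(mkK)}\leq n\Delta(K)+\|[F,2e-1]\|_{(mkK)}\leq7\eta+8n\Delta(K).
\end{equation}
Suppose that $n\Delta(K)<1/20$. Then the right hand side is less than $1/2$. With $P=(1+F)/2$, we have $\|[F,w]\xi\|=2\|w\xi\|\geq\|\xi\|$ on the kernel of $PwP$, and likewise for $w^*$. So both kernels have dimension less than $mkK$. For large $C$ this contradicts \eqref{eq:pairing}.

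Now let $d$ be odd. Replace each unitary $e_i$ by the loop of projections
$$\frac12\begin{pmatrix}1+\cos\tau&e_i^*\sin\tau\\ e_i\sin\tau&1-\cos\tau\end{pmatrix},\qquad0\leq\tau\leq\pi,$$
closed up on $[\pi,2\pi]$ by the same formula with $1$ in place of $e_i$. This is the clutching construction. The argument above, with coefficients in $C(S^1)$, gives a loop $w_\tau$ of invertibles satisfying \eqref{eq:w}. Its Lipschitz constant in $\tau$ is bounded by an absolute constant, and its pairing with $\partial\ky$ in $K_1(C(S^1))=\Z$ satisfies \eqref{eq:pairing}.

The module is now even. Add a finite-dimensional space, on which $w_\tau$ acts as $1$, so that the two graded halves are identified by a unitary finite rank perturbation of the off-diagonal part of $F$. This changes commutators by operators of rank $O(mk)$. The pairing is the winding number of the loop $v_\tau=w_\tau^+(w_\tau^-)^{-1}$, where $w_\tau^\pm$ are the actions on the two halves.

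Suppose again that $n\Delta(K)<1/20$. By \eqref{eq:w}, each $v_\tau$ is within $0.51$ of $1+R_\tau$ for some $R_\tau$ of rank $O(mkK)$. Cut the circle into an absolutely bounded number of arcs on which $v_\tau$ varies by at most $1/4$, and interpolate linearly between the operators $1+R_\tau$ at the division points. Since $\|v_\tau^{-1}\|^{-1}\geq0.99$, the new loop is homotopic to $v$ through invertibles. On each arc its determinant is a nowhere vanishing polynomial in $\tau$ of degree $O(mkK)$. The argument of such a polynomial changes by at most $\pi$ times its degree. So the winding number is $O(mkK)$, which again contradicts \eqref{eq:pairing} for large $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}

Suppose that for a fixed $\delta$ we have $(n,\delta)$-chains of size $O(n)$ and degree $D_n$, with $\rate(|D_n|)=h'>0$. Fix a $\delta$-frame. Apply Proposition \ref{prop:chain} along a subsequence realising the rate, with $K$ a small multiple of $|D_n|/n$. By \eqref{eq:norms},
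$$\li([F,U])+\sum_j\li([F,\chi_j])\geq h'/20,$$
and the sum vanishes by hypothesis. It remains to construct such chains.

Consider a hyperbolic basic set. The map $g$ is expansive on it, and the number of fixed points of $g^n$ in it has rate equal to its entropy \cite[Theorem 18.5.1]{KH}. By expansivity and Lemma \ref{lem:regular}, these fixed points satisfy the hypotheses of Proposition \ref{prop:bott}.b, with $r$ and $\Lambda$ independent of $n$. Using a tolerance adapted to the Lipschitz constant of $b_0$, we get the required chains $b_0\circ\sigma_i$.

Next, let $(a_i)$ be a basis of $H^q(M;\mathbb Q)$, with dual basis $(a_i^\vee)$ in $H^{d-q}(M;\mathbb Q)$ for the cup product pairing. The class $\sum_ia_i\times a_i^\vee$ is invariant under $g\times g$. After clearing denominators and torsion, a non-zero multiple of it is the Chern character of an invariant class in $K^d(M\times M)$. Represent this class, up to a constant one, by a matrix function $e$. After stabilising, $e$ is homotopic to $e\circ(g\times g)$. Cut the homotopy into steps of size at most $\eta$ and pull back along $x\mapsto(g^nx,x)$. This gives an $(n,\delta)$-chain with $l=1$, and with $\delta$ and size independent of $n$. Its degree is a fixed non-zero multiple of
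$$\sum_i\int_M(g^n)^*a_i\cup a_i^\vee=\Tr\big((g^n)^*|_{H^q(M;\mathbb Q)}\big).$$
The absolute values of these traces have rate equal to the logarithm of the spectral radius on $H^q$. This proves the first assertion.

Finally, let $g$ be a $C^\infty$-diffeomorphism of a surface. If $h(g)=0$, Theorem \ref{thm:upper} with $\gamma=0$ gives a spectral triple for $\partial\ky$ with $\beta(\D)=0$. Conversely, if $\beta(\D)=0$, then Lemma \ref{lem:phase} gives $\li([\sgn\D,a])=0$ for all $a\in\A$. The first assertion and Katok's theorem then give $h(g)\leq h_*(g)=0$. \qed

\begin{thebibliography}{99}
\small

\bibitem{BMR} J. Bellissard, M. Marcolli, K. Reihani, \emph{Dynamical systems on spectral metric spaces}, arXiv:1008.4617.

\bibitem{Berg} I. D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1975).

\bibitem{BK} M. Brin, A. Katok, \emph{On local entropy}, in Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983.

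\bibitem{Connes} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem{CM} A. Connes, H. Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. 5 (1995).

\bibitem{CM2} A. Connes, H. Moscovici, \emph{Type III and spectral triples}, in Traces in number theory, geometry and quantum fields, Vieweg, 2008.

\bibitem{DGL} R. J. Deeley, M. Goffeng, L. Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

\bibitem{DV} R. G. Douglas, D. Voiculescu, \emph{On the smoothness of sphere extensions}, J. Operator Theory 6 (1981).

\bibitem{EN} H. Emerson, B. Nica, \emph{$K$-homological finiteness and hyperbolic groups}, J. Reine Angew. Math. 745 (2018).

\bibitem{FGM} M. Fries, M. Goffeng, A. Masters, \emph{Parabolic noncommutative geometry}, arXiv:2503.12938.

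\bibitem{Ger} D. M. Gerontogiannis, \emph{On finitely summable Fredholm modules from Smale spaces}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{GM} M. Goffeng, B. Mesland, \emph{Spectral triples and finite summability on Cuntz-Krieger algebras}, Doc. Math. 20 (2015).

\bibitem{GMR} M. Goffeng, B. Mesland, A. Rennie, \emph{Shift-tail equivalence and an unbounded representative of the Cuntz-Pimsner extension}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{GMR2} M. Goffeng, B. Mesland, A. Rennie, \emph{Untwisting twisted spectral triples}, Internat. J. Math. 30 (2019).

\bibitem{Gro} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, S\'eminaire Bourbaki, Ast\'erisque 145--146 (1987).

\bibitem{Gro2} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in Functional analysis on the eve of the 21st century II, Birkh\"auser, 1996.

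\bibitem{JOR} R. Ji, C. Ogle, B. Ramsey, \emph{$\mathcal B$-bounded cohomology and applications}, Internat. J. Algebra Comput. 23 (2013).

\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

\bibitem{Kuc} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory 11 (1997).

\bibitem{PS} E. Prodan, H. Schulz-Baldes, \emph{Bulk and boundary invariants for complex topological insulators}, Springer, 2016.

\bibitem{Pus} M. Puschnigg, \emph{Finitely summable Fredholm modules over higher rank groups and lattices}, J. $K$-Theory 8 (2011).

\bibitem{Voi} D. Voiculescu, \emph{Entropy of dynamical systems and perturbations of operators}, Ergodic Theory Dynam. Systems 11 (1991); part II, Houston J. Math. 17 (1991).

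\bibitem{Whi} M. F. Whittaker, \emph{Spectral triples for hyperbolic dynamical systems}, J. Noncommut. Geom. 7 (2013).

\bibitem{Yom} Y. Yomdin, \emph{Volume growth and entropy}, and \emph{$C^k$-resolution of semialgebraic mappings}, Israel J. Math. 57 (1987).

\end{thebibliography}

\end{document}
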